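\documentclass[final,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\nm}[1]{\| #1 \|}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{The Lebesgue Integral from Dixmier Traces and the Heat Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a function $f$ on a closed $n$-dimensional Riemannian manifold, Lord, Potapov and Sukochev proved that $M_f(1+\Delta)^{-n/2}$ lies in the domain of the Dixmier traces exactly when $f$ is square integrable, and that every Dixmier trace of this operator is then a fixed multiple of $\int f$. A short proof of this theorem is given. The heat semigroup provides a bound, with the best constant, for the Dixmier trace as a functional on $L^2$. Constant functions attain the bound, so the equality case of the Cauchy--Schwarz inequality identifies the functional with the integral. The only geometric input is the leading term of the heat kernel on the diagonal. Connes' Trace Theorem, pseudodifferential operators, zeta functions and approximation by smooth functions are not used.
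\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\mu_1(A) \geq \mu_2(A) \geq \ldots$ be the singular values of a compact operator $A$ on a separable complex Hilbert space, and put $\sigma_N(A) := \sum_{j=1}^N \mu_j(A)$. We write $\LL^{1,\infty}$ for the ideal of those $A$ with $\sigma_N(A) = O(\log(1+N))$. The traces $\Tr_\omega$ of J.~Dixmier, \cite{Dix}, are obtained on this ideal by applying a generalised limit $\omega$ to $\sigma_N(A)/\log(1+N)$ for $A \geq 0$.

Let $M$ be a closed Riemannian manifold of dimension $n$ with Laplacian $\Delta \geq 0$. Put $T_\Delta := (1+\Delta)^{-n/2}$ and let $M_f$ be multiplication by $f$. A consequence of A.~Connes' Trace Theorem, (\cite{C3}, Thm 1), is the formula
\begin{equation} \label{eq:integral}
\Tr_\omega(M_f T_\Delta) = c \int_M f(x)\, dx \ , \quad f \in C^\infty(M),
\end{equation}
which underlies the use of $\Tr_\omega$ as an integral in noncommutative geometry. Dixmier traces are not normal, so \eqref{eq:integral} cannot simply be carried over to measurable functions by monotone convergence. S.~Lord, D.~Potapov and F.~Sukochev found its exact range of validity, (\cite{LPS}, Thm 2.5): the left hand side is defined if and only if $f \in L^2(M)$, and the formula holds for all such $f$.

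The proofs known to us have two separate parts. One estimates the singular values of $M_fT_\Delta$, and the other evaluates the trace. In \cite{LPS} the estimate comes from symbol bounds for the powers $T_\Delta^s$ and the description of $\LL^{1,\infty}$ by zeta functions in (\cite{CRSS}, Thm 4.5). The evaluation comes from Connes' Trace Theorem and the density of $C^\infty(M)$. N.~Kalton, Lord, Potapov and Sukochev obtained both parts from a theory of modulated operators, in which sums of eigenvalues are compared with sums of diagonal matrix entries and then with integrals of symbols, see (\cite{KLPS}, Cor 7.24) and (\cite{LSZ}, Thm 11.7.10). For \emph{bounded} $f$ the evaluation can also be made with the heat kernel, by way of theorems that express $\Tr_\omega(AT_\Delta)$ through the asymptotics of $\Tr(Ae^{-t\Delta})$ or through the diagonal of $A$, see (\cite{CPS}, \S 4), (\cite{LSZ}, Ch.~7--8) and (\cite{HM}, \S 2). For the symmetrised operator $T_\Delta^{1/2}M_fT_\Delta^{1/2}$, Cwikel--Solomyak estimates and Birman--Solomyak asymptotics give finer results, see \cite{SZ} and \cite{Ponge}.

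\medskip In this paper we show that the second part can be omitted, because the estimate determines the trace once it is made with the right constant. The functional $\phi_\omega(f) := \Tr_\omega(M_fT_\Delta)$ satisfies
$$
|\phi_\omega(f)| \leq c\, \nm{f}_{L^2} \nm{1}_{L^2} \ , \quad \phi_\omega(1) = c\, \nm{1}_{L^2}^2 .
$$
The inequality follows by splitting one integral in two, and the equality is Weyl's law. On a Hilbert space only one linear functional has both properties, namely $c \langle 1, \cdot \rangle$. The only operator whose Dixmier trace we have to compute is $T_\Delta$ itself.

The tools are old. The Mellin representation of $T_\Delta$ by the heat semigroup is standard in computations of Dixmier traces, see for example \cite{GIV}. Hilbert--Schmidt norms of products $M_fg(\Delta)$ are used in (\cite{S}, \S 4) and (\cite{LPS}, \S 4). Bounding $\sigma_N$ by a decomposition that depends on $N$ is the usual device of real interpolation, and control of the high frequency part in Hilbert--Schmidt norm is the idea behind \cite{KLPS}. The step we have not seen elsewhere is the use of the sharp constant to identify the functional. The theorem itself is that of \cite{LPS}. We do not reprove the extension in \cite{KLPS} to traces other than Dixmier traces.

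\medskip Section \ref{sec:results} lists the classical facts we use and states the theorem. Section \ref{sec:tech} proves the estimate. Section \ref{sec:proofs} deduces the theorem and ends with some remarks.

\section{Statement of Main Results} \label{sec:results}

\subsection{Preliminaries on Dixmier Traces}

The trace norm is denoted $\nm{\cdot}_1$, and the Hilbert--Schmidt class and its norm are denoted $\LL^2$ and $\nm{\cdot}_2$. Each $\sigma_N$ is a norm on the compact operators, invariant under adjoints, and
\begin{equation} \label{eq:norms}
\sigma_N(A) \leq \nm{A}_1 \ , \quad \sigma_N(A) \leq N^{1/2} \nm{A}_2 \ , \quad \nm{AB}_1 \leq \nm{A}_2 \nm{B}_2 ,
\end{equation}
see (\cite{S}, \S\S 1--2). For $A \in \LL^{1,\infty}$ put
$$
\gamma_N(A) := \frac{\sigma_N(A)}{\log(1+N)} \ , \quad \nm{A}_0 := \limsup_{N \to \infty} \gamma_N(A) .
$$
A generalised limit is a state $\omega$ on $\ell^\infty$ whose value on every real sequence lies between the $\liminf$ and the $\limsup$. As in \cite{LPS}, $DL_2$ consists of the generalised limits with $\omega(\{\gamma_{\lceil N/2 \rceil}(A)\}) = \omega(\{\gamma_N(A)\})$ for all $0 \leq A \in \LL^{1,\infty}$. For $\omega \in DL_2$ the Dixmier trace is the linear functional on $\LL^{1,\infty}$ determined by
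$$
\Tr_\omega(A) = \omega(\{\gamma_N(A)\}) \ , \quad 0 \leq A \in \LL^{1,\infty},
$$
see (\cite{CN}, \S IV.2). We need the standard inequality
\begin{equation} \label{eq:dom}
|\Tr_\omega(A)| \leq \nm{A}_0 \ , \quad A \in \LL^{1,\infty}.
\end{equation}
To check it, multiply $A$ by a scalar of modulus one so that $\Tr_\omega(A) \geq 0$, and let $B := (A+A^*)/2$ have positive part $B_+$. Then $\Tr_\omega(A) = \Tr_\omega(B) \leq \Tr_\omega(B_+) \leq \nm{B_+}_0$, and $\sigma_N(B_+) \leq \sigma_N(B) \leq \sigma_N(A)$.

\subsection{Preliminaries on the Heat Kernel}

Throughout, $M$ is a compact Riemannian manifold without boundary, of dimension $n \geq 1$, with Riemannian measure $dx$ and volume $V$. The Hodge Laplacian $\Delta$ acts on $L^2(M)$, and $L := 1+\Delta$. Choose an orthonormal basis of smooth eigenfunctions, $Le_j = \lambda_j e_j$, with $1 = \lambda_1 \leq \lambda_2 \leq \ldots$, and put
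$$
k_t(x) := \sum_{j} e^{-t\lambda_j} |e_j(x)|^2 \ , \quad h(t) := \max_{x \in M} k_t(x) \ , \quad c := \frac{1}{(4\pi)^{n/2}\,\Gamma(\frac n2+1)} .
$$
The continuous function $k_t$ is the diagonal of the kernel of $e^{-tL}$. By the theorem of Minakshisundaram and Pleijel, \cite{MP}, (\cite{BGV}, Thm 2.30),
\begin{equation} \label{eq:heat}
\lim_{t \to 0^+} (4\pi t)^{n/2} k_t(x) = 1 \quad \text{uniformly in } x \in M .
\end{equation}
Since every $\lambda_j \geq 1$, it follows that the decreasing function $h$ satisfies
\begin{equation} \label{eq:h}
h(t) \sim (4\pi t)^{-n/2} \ \ (t \to 0^+) \ , \quad h(t) \leq e^{1-t}h(1) \ \ (t \geq 1) .
\end{equation}
In particular $h(t) = O(t^{-n/2})$ on $(0,\infty)$. Weyl's law, (\cite{BGV}, Cor 2.43), states that $\lambda_j^{-n/2} \sim cV/j$. Summing,
\begin{equation} \label{eq:weyl}
\lim_{N \to \infty} \gamma_N(T_\Delta) = cV .
\end{equation}
Remark \ref{rem:weyl} shows how to obtain \eqref{eq:weyl} from \eqref{eq:heat} without Weyl's law.

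\subsection{Results for a Compact Riemannian Manifold}

For measurable $f : M \to \mathbb{C}$, the operator $M_f$ is closed on the domain of all $u \in L^2(M)$ with $fu \in L^2(M)$. Hence $M_fS$ is closed for every bounded operator $S$. If $M_fS$ agrees with a bounded operator on a dense subspace, it is therefore everywhere defined and equal to that operator. In particular, it makes no difference whether the next statement is read for $M_fT_\Delta$ or, as in \cite{LPS}, for its closure.

\begin{thm}[Lord--Potapov--Sukochev] \label{thm:main}
Let $f$ be a measurable function on $M$. Then $M_fT_\Delta \in \LL^{1,\infty}$ if and only if $f \in L^2(M)$. For every $f \in L^2(M)$ and every $\omega \in DL_2$,
$$
\Tr_\omega(M_fT_\Delta) = c \int_M f(x)\, dx .
$$
\end{thm}

Restricting to bounded functions gives (\cite{LPS}, Cor 2.4) and its consequence for normality.

\begin{cor}
The functional $f \mapsto \Tr_\omega(M_fT_\Delta)$ on $L^\infty(M)$ is $c$ times the Lebesgue integral. It is therefore normal and independent of $\omega \in DL_2$.
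\end{cor}

\section{Technical Results} \label{sec:tech}

\begin{lemma} \label{lemma:heat}
For $f \in L^2(M)$ and $t>0$,
$$
\nm{M_fe^{-tL}}_2 \leq h(2t)^{1/2} \nm{f}_{L^2} \ , \quad
\nm{M_fe^{-tL}}_1 \leq h(t)\, V^{1/2} \nm{f}_{L^2} .
$$
\end{lemma}
\begin{proof}
The first bound follows from
$$
\sum_j \nm{M_fe^{-tL}e_j}_{L^2}^2 = \int_M |f(x)|^2 k_{2t}(x)\, dx \leq h(2t) \nm{f}_{L^2}^2 .
$$
For the second, write $M_fe^{-tL} = (M_fe^{-tL/2})(M_1e^{-tL/2})$, apply the first bound to each factor, and use \eqref{eq:norms}.
\end{proof}

\begin{prop} \label{prop:sharp}
If $f \in L^2(M)$, then $M_fT_\Delta \in \LL^{1,\infty}$ and
$$
\nm{M_fT_\Delta}_0 \leq c\, V^{1/2} \nm{f}_{L^2} .
$$
\end{prop}
\begin{proof}
We may assume $\nm{f}_{L^2} = 1$. We have
\begin{equation} \label{eq:mellin}
\Gamma(\tfrac n2)\, M_fT_\Delta = \int_0^\infty t^{n/2-1} M_fe^{-tL}\, dt
\end{equation}
as a Bochner integral in $\LL^2$. Indeed, the integrand is continuous in $\LL^2$. By Lemma \ref{lemma:heat} and \eqref{eq:h}, its norm is $O(t^{n/4-1})$ at $0$ and decays exponentially at $\infty$. The two sides agree on each $e_j$, so they are equal.

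Apply the norm $\sigma_N$, which is continuous on $\LL^2$, to \eqref{eq:mellin}. Bound it under the integral by $N^{1/2}\nm{\cdot}_2$ for $t < \epsilon := N^{-2/n}$, and by $\nm{\cdot}_1$ for $t \geq \epsilon$. Lemma \ref{lemma:heat} gives
$$
\Gamma(\tfrac n2)\, \sigma_N(M_fT_\Delta) \leq N^{1/2} \int_0^\epsilon t^{n/2-1} h(2t)^{1/2}\, dt + V^{1/2} \int_\epsilon^\infty t^{n/2-1} h(t)\, dt .
$$
By \eqref{eq:h}, the first term is $O(N^{1/2}\epsilon^{n/4}) = O(1)$, and, as $N \to \infty$,
$$
\int_\epsilon^\infty t^{n/2-1} h(t)\, dt \sim (4\pi)^{-n/2} \log \frac 1\epsilon = \Gamma(\tfrac n2)\, c \log N .
$$
Divide by $\Gamma(\frac n2)\log(1+N)$ and let $N \to \infty$.
\end{proof}

\section{Proofs for Compact Riemannian Manifolds} \label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

If $M_fT_\Delta \in \LL^{1,\infty}$, apply it to the constant function $1$. As $T_\Delta 1 = 1$, we obtain $f \in L^2(M)$. The converse is contained in Proposition \ref{prop:sharp}.

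Fix $\omega \in DL_2$. By \eqref{eq:dom} and Proposition \ref{prop:sharp}, $f \mapsto \Tr_\omega(M_fT_\Delta)$ is a linear functional on $L^2(M)$ of norm at most $cV^{1/2}$. The Riesz representation theorem provides $v \in L^2(M)$ with
$$
\Tr_\omega(M_fT_\Delta) = \int_M f(x)v(x)\, dx \ , \quad \nm{v}_{L^2}^2 \leq c^2V .
$$
Taking $f = 1$ and using \eqref{eq:weyl} gives $\int_M v\, dx = cV$. Therefore
$$
\nm{v-c}_{L^2}^2 = \nm{v}_{L^2}^2 - 2c \operatorname{Re} \int_M v\, dx + c^2V \leq c^2V - 2c^2V + c^2V = 0 ,
$$
and $v = c$ almost everywhere. \qed

\subsection{Remarks}

The proof above is complete without the following remarks. In them, $C$ denotes a constant depending only on $M$, which may change from one occurrence to the next.

\begin{rems} \label{rem:weyl}
Weyl's law, and with it any Tauberian theorem, can be avoided. Put $Z(t) := \Tr(e^{-tL}) \leq Ct^{-n/2}$ and $\delta := 1/\lambda_N$. Then
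$$
N \leq eZ(\delta) \leq C\delta^{-n/2} \ , \quad \sum_{j>N} e^{-t\lambda_j} \leq e^{-t/(2\delta)} Z(t/2) \leq Ce^{-t/(2\delta)}t^{-n/2} .
$$
The second estimate gives
$$
\Gamma(\tfrac n2)\, \sigma_N(T_\Delta) \geq \int_\delta^\infty t^{n/2-1} \sum_{j \leq N} e^{-t\lambda_j}\, dt \geq \int_\delta^\infty t^{n/2-1} Z(t)\, dt - C .
$$
By \eqref{eq:heat} the last integral is asymptotic to $V(4\pi)^{-n/2}\log(1/\delta)$, and the first estimate gives $\log(1/\delta) \geq \frac 2n \log N - C$. Hence $\liminf_N \gamma_N(T_\Delta) \geq cV$. Together with Proposition \ref{prop:sharp} for $f=1$, this is \eqref{eq:weyl}.
\end{rems}

\begin{rems}
Let $\Delta$ act instead on a bundle of differential forms of rank $r$, and read $|e_j(x)|$ as the norm in the fibre. The cited results of \cite{BGV} give \eqref{eq:heat} and \eqref{eq:weyl} with their right hand sides multiplied by $r$. The same proof then gives the trace formula with $rc$ in place of $c$. For the necessity of $f \in L^2(M)$, note that every smooth section $u$ lies in the range of $T_\Delta$, so that $fu$ is square integrable. It suffices to take finitely many $u$ with no common zero.
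\end{rems}

\begin{rems}
The identity \eqref{eq:mellin} also recovers the bound $\mu_N(M_fT_\Delta) = O(1/N)$ of \cite{KLPS}. Let $Q_N$ be the projection onto the closed span of $\{e_j\}_{j>N}$. Lemma \ref{lemma:heat} gives $\nm{M_fe^{-tL}Q_N}_2 \leq h(t)^{1/2}e^{-t\lambda_N/2}\nm{f}_{L^2}$, and integration yields
$$
\nm{M_fT_\Delta Q_N}_2 \leq C\lambda_N^{-n/4}\nm{f}_{L^2} \leq CN^{-1/2}\nm{f}_{L^2} .
$$
As $1-Q_N$ has rank $N$, we obtain $\mu_{2N}(M_fT_\Delta) \leq \mu_N(M_fT_\Delta Q_N) \leq CN^{-1}\nm{f}_{L^2}$.
\end{rems}

\end{document}
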